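\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\car}{\operatorname{Car}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp pointwise domination of positive dyadic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conde-Alonso and Rey proved that a sparse shift of complexity $m$ is pointwise bounded by $O(m+1)$ times a sparse operator, and asked whether the factor $m$ can be removed. We show that in every dimension the best constant is $\frac{1+\sqrt5}{2}m+\Theta(\log m)$, and we obtain the corresponding asymptotics for $k$-linear shifts. For Carleson sequences on $\mathbb R^d$ the best constant is $(k+1)(1-2^{-d})m+O_k(1)$. The upper bound in the latter result is a case of a two-sided estimate for the domination constant of an arbitrary positive dyadic operator.
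\end{abstract}

\maketitle

\section{Introduction}

Positive dyadic shifts are the link between singular integrals and sparse operators in Lerner's proof of the $A_2$ theorem \cite{Ler13}. This paper measures what is lost when such a shift is replaced by a sparse operator.

Fix a cube $P_0\subset\mathbb R^d$. All cubes below belong to its dyadic lattice $\D=\D(P_0)$. We write $\D_j(P)$ for the $j$-th generation below $P$ and $Q^{(j)}$ for the $j$-th ancestor of $Q$. For nonnegative integrable functions $\vec f=(f_1,\dots,f_k)$ and a nonnegative sequence $\alpha$, put
\begin{gather*}
F_Q=\prod_{i=1}^k\langle f_i\rangle_Q,\qquad
\A^m_\alpha\vec f=\sum_{Q:\,Q^{(m)}\subseteq P_0}\alpha_QF_{Q^{(m)}}\one_Q,\\
\|\alpha\|_{\car}=\sup_P\frac1{|P|}\sum_{Q\subseteq P}\alpha_Q|Q|.
\end{gather*}
When $\alpha$ is the indicator of a collection $\cS$ we write $\A^m_\cS$. The collection is \emph{sparse} if its cubes contain pairwise disjoint sets $E(Q)$ with $|E(Q)|\ge|Q|/2$. This is equivalent to $\|\one_\cS\|_{\car}\le2$, see \cite[Lemma 6.3]{LN}.

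Conde-Alonso and Rey \cite[Theorem A]{CR} showed that for every sparse $\cS$ and every $\vec f$ there is a sparse $\cS'$ with
\begin{equation}\label{eq:CR}
\A^m_\cS\vec f\le C\,\A^0_{\cS'}\vec f\quad\text{a.e.},
\end{equation}
where $C=2^{O(dk^2)}(m+1)$. They deduced the pointwise sparse bound for Calder\'on--Zygmund operators under the logarithmic Dini condition, which was found independently by Lerner and Nazarov \cite{LN}. They also asked whether \eqref{eq:CR} holds with $C$ independent of $m$.

Lacey \cite{Lac} later reached the Dini condition by an argument that avoids shifts; see also \cite{Ler16,LLO}. H\"anninen \cite{Han} used Lacey's method to extend \eqref{eq:CR} to general measures when $k=1$, and his proof gives $C=4m+O(1)$. Bounds linear in the complexity for sparse forms are in \cite{CDO}. In the other direction, Hyt\"onen \cite[Section 4]{Hyt} showed that the weak $(1,1)$ norm of $(\A^m_\cS)^*$ can be $m+1$. Sparse bounds imply weak-type bounds \cite{CCDO}, so one can deduce from his example that some multiple of $m$ is needed when $k=d=1$. We know of no earlier determination of the multiple.

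Let $S(m,k,d)$ be the infimum of the admissible constants in \eqref{eq:CR}. Let $\kappa_k$ be the positive solution of
\[
\kappa^{-1/k}+(\kappa+1)^{-1/k}=1 .
\]
Thus $\kappa_1=\frac{1+\sqrt5}2$ and $2^k-1<\kappa_k<2^k$. Our main result is the following.

\begin{ltheorem}\label{A}
There are $c_k,C_k>0$, depending only on $k$, such that for all $m,d\ge1$
\[
\kappa_km+c_k\log m-C_k\le S(m,k,d)\le\kappa_k(m+\log_2m)+C_k .
\]
Moreover, $\sup_dS(m,k,d)=\kappa_k(m+\log_2m)+O_k(\log\log m)$ as $m\to\infty$.
\end{ltheorem}

The result of \cite{CR} also covers Carleson sequences. If these are allowed on both sides, the logarithm disappears and the dependence on $k$ becomes linear. For an operator $T$, let $D_k(T)$ be the infimum of the numbers $C$ such that for every $\vec f$ there is $\beta\ge0$ with
\[
\|\beta\|_{\car}\le C\qquad\text{and}\qquad T\vec f\le\A^0_\beta\vec f\quad\text{a.e.}
\]
Let $D(m,k,d)$ be the supremum of $D_k(\A^m_\alpha)$ over $\|\alpha\|_{\car}\le1$.

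\begin{ltheorem}\label{B}
For all $m,k,d\ge1$,
\[
(1-2^{-d})m-k2^{-d}\le\frac{D(m,k,d)}{k+1}\le(1-2^{-d})m+1+2^{-d}.
\]
In particular $D(m,k,d)\le(k+1)(m+1)$, and $k+1$ is the least constant for which this holds for all $m$ and $d$.
\end{ltheorem}

Theorems \ref{A} and \ref{B} concern the worst shift of a given complexity. The next result treats each operator individually and makes no assumption on the complexity. Consider
\begin{equation}\label{eq:T}
T\vec f(x)=\sum_{R\in\D}a_R(x)F_R,
\end{equation}
where each $a_R$ is a nonnegative measurable function that vanishes outside $R$. The shift $\A^m_\alpha$ corresponds to $a_R=\sum_{Q\in\D_m(R)}\alpha_Q\one_Q$. Define
\begin{gather*}
\sigma(Q,P)=\Bigl\|\sum_{R:\,Q\subseteq R\subseteq P}a_R\Bigr\|_{L^\infty(Q)},\qquad
\cN_P(x)=\sup_{Q:\,x\in Q\subseteq P}\sigma(Q,P),\\
[T]=\sup_P\langle\cN_P\rangle_P .
\end{gather*}

\begin{ltheorem}\label{C}
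Every operator \eqref{eq:T} satisfies
\[
\tfrac14[T]\le D_k(T)\le(k+1)[T].
\]
The constant $k+1$ is best possible for every $k$ and $d$.
\end{ltheorem}

The function $\cN_P$ is a dyadic relative of Lerner's grand maximal truncation \cite{Ler16}, tested on constants. The usual stopping argument gives the upper bound with a constant exponential in $k$ (Remark \ref{rem:sparse}). We get the sharp constant from a duality argument, which reduces the Carleson condition to an estimate on one cube. The upper bound in Theorem \ref{A} uses the idea of an algorithm with memory from \cite{CR}: the surplus of a selected cube is handed on to its descendants. Our examples contain towers of nested cubes as in \cite{Hyt}, placed where the functions vanish. We do not determine $S$ or $D$ exactly for fixed $m$, nor the coefficient of $\log m$ in a fixed dimension.

The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}, except for the last assertion of Theorem \ref{A}, which is proved in the appendix. Section \ref{sec:app} contains applications to sums of shifts and to norm inequalities.

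\section{Pointwise domination}\label{sec:upper}

From now on $\rho=2^{-d}$ and $\phi_Q=F_Q^{1/k}$, and implicit constants depend only on $k$. By H\"older's inequality,
\begin{equation}\label{eq:adm}
\sum_j|Q_j|\phi_{Q_j}\le|Q|\phi_Q\qquad\text{for pairwise disjoint }Q_j\subseteq Q.
\end{equation}
We call any nonnegative sequence $F$ with this property \emph{admissible}. If $F$ vanishes on a cube, then it vanishes on all its subcubes.

\subsection{Sparse collections}
For $\kappa\ge1$ put
\[
\gamma=\frac1{1-(1+\kappa)^{-1/k}},\qquad h(\kappa)=\gamma\kappa^{-1/k},\qquad
\psi(z)=1-\gamma z+\frac{\gamma z}{(1+\kappa z^k)^{1/k}} .
\]
Then $h'<0$, $h(\kappa_k)=1$ and $h(\infty)=0$. Also
\begin{equation}\label{eq:psi}
\psi(1)=0,\qquad\psi'(z)=-\gamma\bigl(1-(1+\kappa z^k)^{-1-1/k}\bigr)<0\quad(z>0).
\end{equation}

We prove the upper bound in Theorem \ref{A} by constructing $\cS'$, checking the pointwise inequality, and then checking sparseness. Set
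\[
M=m+16,\qquad B=\lceil\log_2M\rceil,\qquad N=M+B,\qquad\theta=8/M,
\]
and define $\kappa>\kappa_k$ by $h(\kappa)=1-2\theta$. Then $\gamma\le2$ and
\begin{equation}\label{eq:kN}
\kappa N=\kappa_k(m+\log_2m)+O(1).
\end{equation}

For $Q\subsetneq P$, let $n(Q,P)$ be the number of $R\in\cS$ with $Q\subseteq R\subsetneq P$. Each selected cube $P$ will carry a threshold $L_P\ge0$. Select $P_0$, with $L_{P_0}^k=\kappa F_{P_0}$. If $P$ has been selected, select the family $\ch(P)$ of maximal cubes $Q\subsetneq P$ such that $\phi_Q>L_P$ or $n(Q,P)>B$, and put
\begin{equation}\label{eq:L}
L_Q^k=\begin{cases}
\kappa F_Q&\text{if }n(Q,P)>B,\\
\kappa F_Q+\bigl(1-n(Q,P)/N\bigr)L_P^k&\text{otherwise.}
\end{cases}
\end{equation}
In the first case we call $Q$ a \emph{restart}. Let $\cS'$ consist of all selected cubes.

\begin{lemma}\label{lem:pt}
If $x$ lies in finitely many cubes of $\cS'$, then $\A^m_\cS\vec f(x)\le\kappa N\A^0_{\cS'}\vec f(x)$.
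\end{lemma}

\begin{proof}
Let $Q_j$ be the cube of generation $j$ containing $x$. Split the selected cubes containing $x$ into runs, beginning a new run at each restart. Consider one run $G_1\supset\dots\supset G_s$, of generations $t_1<\dots<t_s$. Let $t_{s+1}$ be the generation of the next restart, or $\infty$ if there is none. Write $L_i=L_{G_i}$ and $n_i=n(G_{i+1},G_i)$. We have $L_{i+1}\ge\phi_{G_{i+1}}>L_i$ for $i<s$, so the stopping rule gives
\[
F_{Q_j}\le L_i^k\qquad(t_1\le j<t_{i+1},\ 1\le i\le s).
\]

Assign to this run the terms $F_{Q_{j-m}}$ with $Q_j\in\cS$ and $t_1\le j-m<t_{s+1}$. For $i<s$, at most $n_i$ of them have $t_i<j\le t_{i+1}$, and each of these is at most $L_i^k$. At most $B$ of them have $t_s<j<t_{s+1}$, and at most $m$ have $j\ge t_{s+1}$. The sum of the assigned terms is therefore at most
\[
\sum_{i<s}n_iL_i^k+NL_s^k=\kappa N\sum_{i\le s}F_{G_i},
\]
where the equality follows by telescoping \eqref{eq:L}. Now add over the runs.
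\end{proof}

\begin{lemma}\label{lem:sp}
The collection $\cS'$ is sparse.
\end{lemma}

\begin{proof}
For $P\in\cS'$ put $u(P)=\gamma|P|\phi_P/L_P$, with $u(P)=0$ if $\phi_P=0$. Then $u(P)\le h(\kappa)|P|=(1-2\theta)|P|$. We claim that
\begin{equation}\label{eq:step}
\sum_{Q\in\ch(P)}\bigl(|Q|+u(Q)\bigr)\le u(P)+\theta|P|.
\end{equation}

Let $p_j$ be the measure of the set of points lying in at least $j$ cubes of $\cS$ strictly inside $P$, and let $\tau_j=\sum_{i\ge j}p_i$. Sparseness gives $\tau_j\le2p_j=2(\tau_j-\tau_{j+1})$. Hence $\tau_1\le2|P|$ and $p_{B+1}\le\tau_{B+1}\le2^{1-B}|P|$. So the restarts contribute at most $2p_{B+1}\le4|P|/M$ to the left side of \eqref{eq:step}.

For any other $Q\in\ch(P)$, let $z=\phi_Q/L_P>1$ and $n=n(Q,P)$. The function $t\mapsto(\kappa+t)^{-1/k}$ is $1$-Lipschitz on $[0,\infty)$, so
\[
\frac{\phi_Q}{L_Q}=\bigl(\kappa+(1-n/N)z^{-k}\bigr)^{-1/k}\le\frac z{(1+\kappa z^k)^{1/k}}+\frac nN .
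\]
Since $\psi(z)\le0$, we obtain $|Q|+u(Q)\le\gamma|Q|(z+n/N)$. By \eqref{eq:adm}, the sum over these cubes is at most $u(P)+\gamma\tau_1/N\le u(P)+4|P|/M$. This proves \eqref{eq:step}.

Let $\Sigma_j$ be the sum of the measures of the first $j$ generations of selected cubes strictly below $P$, with $\Sigma_0=0$. Iterating \eqref{eq:step} gives
\[
\Sigma_j\le(1-2\theta)|P|+\theta(|P|+\Sigma_{j-1}).
\]
By induction $\Sigma_j\le|P|$ for all $j$. Thus $\|\one_{\cS'}\|_{\car}\le2$.
\end{proof}

By Lemma \ref{lem:sp}, almost every point satisfies the hypothesis of Lemma \ref{lem:pt}. Together with \eqref{eq:kN}, this proves the upper bound in Theorem \ref{A}.

\subsection{General positive operators}
Assume that $[T]<\infty$, and note that $\|a_R\|_\infty=\sigma(R,R)\le[T]$. For $t>0$, let $\mathcal E_t(P)$ be the family of maximal cubes $E\subseteq P$ with $\sigma(E,P)>t$. Its union is $\{\cN_P>t\}$. We first solve an easier problem, in which the packing condition is imposed on one cube only.

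\begin{lemma}\label{lem:one}
For every admissible $F$ and every cube $P$ there are $b_R\ge0$, $R\subseteq P$, such that $\sum_Rb_R|R|\le(k+1)[T]|P|$ and, for each $Q\subseteq P$,
\[
\sum_{Q\subseteq R\subseteq P}a_RF_R\le\sum_{Q\subseteq R\subseteq P}b_RF_R\qquad\text{a.e. on }Q.
\]
\end{lemma}

\begin{proof}
For $Q\subseteq E$ let $F^E_Q=\max_{Q\subseteq R\subseteq E}F_R$. Put $b^E_E=1$. For $R\subsetneq E$ put $b^E_R=1-F^E_{R^{(1)}}/F_R$ if $F_R>F^E_{R^{(1)}}$, and $b^E_R=0$ otherwise. Then
\begin{equation}\label{eq:max}
\sum_{Q\subseteq R\subseteq E}b^E_RF_R=F^E_Q,\qquad\sum_{R\subseteq E}b^E_R|R|\le(k+1)|E|.
\end{equation}
The first sum telescopes. For the second we may assume that $F_E>0$. The inequality $1-1/t\le\log t$ gives
\[
\sum_{R\subsetneq E}b^E_R\one_R(x)\le\sup_{x\in Q\subseteq E}\log(F_Q/F_E),\qquad x\in E.
\]
By \eqref{eq:adm}, the right side exceeds $t$ on a set of measure at most $e^{-t/k}|E|$. Its integral is therefore at most $k|E|$.

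Now define
\[
b_R=\int_0^\infty\sum_{E\in\mathcal E_t(P),\,E\supseteq R}b^E_R\,dt .
\]
By \eqref{eq:max}, $\sum_Rb_R|R|\le(k+1)\int_P\cN_P$. Let $P=R_0\supset\dots\supset R_n=Q$ be the full chain from $P$ to $Q$. For almost every $y\in Q$, the sums $s_j=\sum_{i\le j}a_{R_i}(y)$ satisfy $s_j\le\sigma(R_j,P)$ for $0\le j\le n$. Put $s_{-1}=0$. If $s_{j-1}<t<s_j$, then $R_j$ lies in some $E\in\mathcal E_t(P)$, and
\[
F_{R_j}\le F^E_Q=\sum_{Q\subseteq R\subseteq E}b^E_RF_R .
\]
Integrating over $0<t<s_n$ finishes the proof.
\end{proof}

Put $W_Q=\|\sum_{R\supseteq Q}a_RF_R\|_{L^\infty(Q)}$. The key to the next lemma is that admissibility is preserved under division by a sequence that increases down the lattice.

\begin{lemma}\label{lem:dual}
Let $\nu\ge0$ be a finitely supported sequence. Put $g_R=|R|^{-1}\sum_{Q\subseteq R}\nu_Q$ and $H(x)=\max_{R\ni x}F_Rg_R$. Then
\[
\sum_Q\nu_QW_Q\le(k+1)[T]\int_{P_0}H .
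\]
\end{lemma}

\begin{proof}
We may assume that $F_{P_0}g_{P_0}>0$, since otherwise the left side vanishes. Put $H_R=\max_{R'\supseteq R}F_{R'}g_{R'}$. Let $\Delta_{P_0}=H_{P_0}$, and let $\Delta_P=H_P-H_{P^{(1)}}\ge0$ for $P\ne P_0$. The sequence $\widetilde F_R=F_R/H_R$ is admissible, and
\[
\widetilde F_Rg_R\le1,\qquad F_R=\sum_{P\supseteq R}\Delta_P\widetilde F_R,\qquad\sum_P\Delta_P|P|=\int_{P_0}H .
\]
Let $b_R(P)$ be the numbers given by Lemma \ref{lem:one} for $\widetilde F$ and $P$. Almost everywhere on $Q$,
\[
\sum_{R\supseteq Q}a_RF_R=\sum_{P\supseteq Q}\Delta_P\sum_{Q\subseteq R\subseteq P}a_R\widetilde F_R
\le\sum_{P\supseteq Q}\Delta_P\sum_{Q\subseteq R\subseteq P}b_R(P)\widetilde F_R .
\]
The right side is a constant, so it bounds $W_Q$. Multiplying by $\nu_Q$ and summing, we get
\[
\sum_Q\nu_QW_Q\le\sum_P\Delta_P\sum_{R\subseteq P}b_R(P)\widetilde F_Rg_R|R|\le(k+1)[T]\sum_P\Delta_P|P|.\qedhere
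\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{C}]
Let $C=(k+1)[T]$ and $\mathcal K=\{\beta\ge0:\|\beta\|_{\car}\le C\}$. This is a compact convex subset of $[0,C]^\D$. It suffices to find $\beta\in\mathcal K$ with
\begin{equation}\label{eq:constraints}
W_Q\le\sum_{R\supseteq Q}\beta_RF_R\qquad\text{for all }Q,
\end{equation}
since we can then let $Q$ shrink to a point.

Each condition in \eqref{eq:constraints} is closed. If they cannot all be met, then by compactness they cannot be met on some finite set $\mathcal Q$ of cubes. The vectors in $\mathbb R^{\mathcal Q}$ that are majorized by the right side of \eqref{eq:constraints} for some $\beta\in\mathcal K$ form a closed convex set, which does not contain $(W_Q)$. Separation gives a sequence $\nu$ supported on $\mathcal Q$, necessarily nonnegative, such that
\[
\sum_Q\nu_QW_Q>\sum_Q\nu_Q\sum_{R\supseteq Q}\beta_RF_R=\sum_R\beta_RF_Rg_R|R|\qquad\text{for all }\beta\in\mathcal K .
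\]
Let $U_R$ be the set of $x$ for which $R$ is the largest cube containing $x$ with $F_Rg_R=H(x)$. These sets partition $P_0$, so $\beta_R=C|U_R|/|R|$ defines an element of $\mathcal K$. For this choice the right side equals $C\int H$, which contradicts Lemma \ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{B}]
Let $N_m(\alpha)$ be the supremum of $\alpha_{Q_1}+\dots+\alpha_{Q_m}$ over chains $Q_1\supset\dots\supset Q_m$ of consecutive generations, and let $N_0(\alpha)=0$. Let $x,y\in Q\subseteq P$. For the shift $\A^m_\alpha$, the sum $\sum_{Q\subseteq R\subseteq P}a_R(y)$ is the sum of $\alpha_{Q'}$ over the cubes $Q'\ni y$ with $Q\subseteq(Q')^{(m)}\subseteq P$. Each such cube either contains $Q$, and hence $x$, or belongs to one of the first $m$ generations below $Q$. Thus $\cN_P\le\sum_{Q'\subseteq P}\alpha_{Q'}\one_{Q'}+N_m(\alpha)$, and
\begin{equation}\label{eq:shift}
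[\A^m_\alpha]\le\|\alpha\|_{\car}+N_m(\alpha).
\end{equation}

Suppose that $\|\alpha\|_{\car}\le1$. Along a chain as above, let $V_j=|Q_j|^{-1}\sum_{R\subseteq Q_j}\alpha_R|R|\le1$. Then $\alpha_{Q_j}\le V_j-\rho V_{j+1}$ for $j<m$, and $\alpha_{Q_m}\le V_m$. Summing gives $N_m(\alpha)\le1+(1-\rho)(m-1)$. Hence $[\A^m_\alpha]\le(1-\rho)m+1+\rho$, and the upper bound in Theorem \ref{C} applies.
\end{proof}

\begin{remark}\label{rem:sparse}
The stopping argument of \cite{Lac,Ler16} gives $T\vec f\le4^{k+1}[T]\A^0_{\cS'}\vec f$ with $\cS'$ sparse. Below a selected cube $P$, select the maximal $Q$ with $\phi_Q>4\phi_P$ or $\sigma(Q,P)>4[T]$. They cover at most half of $P$, and the cubes $R\subseteq P$ contained in none of them contribute at most $4^{k+1}[T]F_P$. So, by Theorem \ref{C}, the condition $[T]<\infty$ also characterizes domination by sparse collections.
\end{remark}

\begin{remark}
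The upper bounds in Theorems \ref{A} and \ref{C}, and the bound $(k+1)(m+1)$, hold with the same proofs for any finite Borel measure on $P_0$. One discards null cubes, defines sparseness by $\|\one_\cS\|_{\car}\le2$, and uses $N_m(\alpha)\le m\|\alpha\|_{\car}$.
\end{remark}

\section{Sharpness}\label{sec:lower}

In all the examples $|P_0|=1$ and $f_1=\dots=f_k=f$, so $\phi_Q=\langle f\rangle_Q$. They rest on one observation. If $f$ vanishes on a cube $Z$, then $\A^0_\beta\vec f$ is constant on $Z$, while a shift still sees the ancestors of $Z$ for $m$ generations.

\subsection{The lower bound in Theorem \ref{C}}
We move the mass of $\one_P$ off part of each stopping cube; a randomized device of this kind is used in \cite{LL}. Suppose that $D_k(T)<C<t$, and fix $P$. For each $E\in\mathcal E_t(P)$, choose a child $E'$ in which $\sum_{E\subseteq R\subseteq P}a_R>t$ on a set of positive measure. Let $f$ equal $0$ on each $E'$, $(1-\rho)^{-1}$ on each $E\setminus E'$, $1$ on the rest of $P$, and $0$ outside $P$. Then $F_R=1$ for $E\subseteq R\subseteq P$, and $F_{P^{(j)}}=\rho^{jk}$.

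Take $\beta$ with $\|\beta\|_{\car}\le C$ and $T\vec f\le\A^0_\beta\vec f$. Evaluating on $E'$ gives
\[
t<\sum_{E\subseteq R\subseteq P}\beta_R+C\sum_{j\ge1}\rho^{jk}\le\sum_{E\subseteq R\subseteq P}\beta_R+C .
\]
So $Y=\sum_{R\subseteq P}\beta_R\one_R$ exceeds $t-C$ on $\{\cN_P>t\}$. Also
\[
\int Y^2\le2\sum_{R\subseteq P}\beta_R\sum_{R'\subseteq R}\beta_{R'}|R'|\le2C^2|P|.
\]
Thus $|\{\cN_P>t\}|\le2C^2|P|/(t-C)^2$ for every $t>C$, and
\[
\langle\cN_P\rangle_P\le C+\int_0^\infty\min(1,2C^2s^{-2})\,ds=(1+2\sqrt2)C<4C .
\]

\subsection{The lower bound in Theorem \ref{B}}\label{sub:B}
Let $\varepsilon=\rho^m$, $s=1-\varepsilon$ and $c=(s^{-k}-s)/\varepsilon$. Bernoulli's inequality gives $c\ge k+1$. Fix $n$ and put $\cL_0=\{P_0\}$. For $r<n$ and each $P\in\cL_r$, remove one cube $Z\in\D_m(P)$ and put the other cubes of $\D_m(P)$ in $\cL_{r+1}$. In each removed cube choose a chain $Z=Z_0\supset\dots\supset Z_{m-1}$ of consecutive generations. Let $\alpha=1-\rho$ on these chains and $\alpha=0$ elsewhere. The removed cubes are disjoint, so $\|\alpha\|_{\car}\le1$.

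Let $f=s^{-n}$ on $\bigcup\cL_n$ and $f=0$ elsewhere. Let $g=s^{nk}$ on $\bigcup\cL_n$. On a cube $Z$ removed from $P\in\cL_r$, let $g$ be the multiple of $\one_{Z_{m-1}}$ with $\langle g\rangle_Z=cs^{(r+1)k}$. By backward induction, $f$ and $g$ have averages $s^{-r}$ and $s^{rk}$ on the cubes of $\cL_r$. For $1\le j\le m$ and $t=\rho^j$ we therefore have
\[
F_{Z^{(j)}}=s^{-(r+1)k}(1-t)^k,\qquad F_{Z^{(j)}}\langle g\rangle_{Z^{(j)}}=(1-t)^k(1-t+ct).
\]
The last expression is log-concave in $t$ and equals $1$ at $t=0$ and at $t=\varepsilon$. It is thus at most $1$ on $[\varepsilon,1]$. On all other cubes $F_R\langle g\rangle_R$ is $0$ or $1$. Consequently
\[
\int g\,\A^0_\beta\vec f\le\|\beta\|_{\car}\qquad\text{for every }\beta\ge0.
\]
On the other hand, the removed cubes have total measure $1-s^n$, so
\[
\int g\,\A^m_\alpha\vec f=c(1-s^n)(1-\rho)\sum_{j=1}^m(1-\rho^j)^k .
\]
Letting $n\to\infty$ gives $D(m,k,d)\ge(k+1)\bigl((1-\rho)m-k\rho\bigr)$, which completes Theorem \ref{B}. Since $[\A^m_\alpha]\le(1-\rho)m+2$, letting $m\to\infty$ shows that $k+1$ is optimal in Theorem \ref{C}.

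\subsection{The lower bound in Theorem \ref{A}}
We may assume that $m$ is large in terms of $k$. Let $\ell=\log_2m$, and let $J$ be the least integer with $\varepsilon:=4^{-J}\le\ell/(8km)$. Then $\varepsilon\simeq\ell/m$ and $\ell/3\le J\le m$, so
\begin{equation}\label{eq:J}
(1-\varepsilon)^k(m-2+J-2k)\ge m-2+J-2k-2km\varepsilon\ge m-2 .
\end{equation}
Define $\kappa$ by $h(\kappa)=1-\varepsilon/4$. Then $\kappa-\kappa_k\simeq\varepsilon$ and $\kappa<2^k$. It is enough to prove that $S(m,k,d)\ge\kappa(m-3)$.

Put $\lambda_0=1$ and
\[
\lambda_i^k=\kappa\sum_{j<i}\lambda_j^k=\kappa(1+\kappa)^{i-1}\quad(i\ge1),\qquad\lambda'=(1-\varepsilon)\lambda_1 .
\]
Since $\kappa_k^{1/k}>3/2$ and $1+\kappa_k>2^k$, we have $3/2\le\lambda'<\lambda_1<2$ and $\lambda_{i+1}\ge2\lambda_i$ for $i\ge1$. Also $\sum_{i\ge1}1/\lambda_i=h(\kappa)$, so we can fix $n$ with $\sum_{i=1}^n1/\lambda_i>1-\varepsilon/2$.

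\emph{The construction.} To \emph{kill} a cube $Z$ means here to set $f=0$ on it and to put in $\cS$ a chain $Z_2\supset\dots\supset Z_{m-1}$ with $Z_j\in\D_j(Z)$. The $m$-th ancestors of these cubes are $Z^{(1)},\dots,Z^{(m-2)}$. The families chosen below may be countable, so they can be given any prescribed measure that fits.

\begin{enumerate}
\item The \emph{test cubes of level $0$} are those of $\D_m(P_0)$. In each such $Q$, choose a child $Q'$ and kill a child $Z$ of $Q'$. Choose disjoint \emph{entry cubes} in $Q\setminus Z$ of total measure $|Q|/\lambda'$, of which $|Q'|/(2\lambda')$ lies in $Q'$. They fit because $\lambda'\ge3/2$ and $\rho\le1/2$.

\item In each entry cube $P$ let $\cC_0=\D_m(P)$. For $i<J$, form $\cC_{i+1}$ by taking a quarter of the cubes of $\D_2(Q)$ for every $Q\in\cC_i$. Put $\cC_0,\dots,\cC_{J-1}$ in $\cS$ and kill the cubes of $\cC_J$. The other cubes of $\D_{m+2J}(P)$ form $\cL_1$.

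\item For $1\le i\le n$, the \emph{test cubes of level $i$} are those of $\D_m(P)$ with $P\in\cL_i$. In each such $Q$, kill one child. In the rest of $Q$ choose disjoint cubes of total measure $|Q|\lambda_i/\lambda_{i+1}$, and put them in $\cL_{i+1}$.
\end{enumerate}

Finally, let $f=\lambda_{n+1}$ on $\bigcup\cL_{n+1}$ and $f=0$ elsewhere. The entry cubes have average $\lambda'$ and total measure $1/\lambda'$. The test cubes of level $i$ are disjoint, have average $\lambda_i$ and total measure $1/\lambda_i$, and $f$ vanishes outside their union. Hence all their ancestors have average at most $\lambda_i$.

The collection $\cS$ is sparse. For a cube of a chain inside a killed cube, delete the next cube of the chain, if any. For $Q\in\cC_i$ with $i<J$, delete the cubes of $\cC_{i+1}$ and all the cubes $Z_2$. Each of these two families covers at most a quarter of $Q$.

\emph{Counting the cubes of $\cS'$.} Suppose that \eqref{eq:CR} holds with $C<\kappa(m-3)$. We claim that every test cube $Q$ of level $i$ lies in at least $i+1$ cubes of $\cS'$.

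For $i=0$, the shift is at least $m-3$ on the cube $Z_{m-1}$ from step (1). If no cube of $\cS'$ contained $Q$, then $\A^0_{\cS'}\vec f\le F_{Q'}=2^{-k}<1/\kappa$ there, contradicting \eqref{eq:CR}.

Suppose that the claim first fails at a level $i\ge1$. Then $Q$ lies in exactly $i$ cubes $G_0\supset\dots\supset G_{i-1}$ of $\cS'$, and $G_j$ contains a test cube of level $j$. On the killed child $Z$ of $Q$ we get $\A^0_{\cS'}\vec f\le\sum_{j<i}\lambda_j^k=\lambda_i^k/\kappa$. But the shift is at least $(m-2)\lambda_i^k$ on $Z_{m-1}$, again a contradiction. The claim follows.

Next let $Z\in\cC_J$. The proportion of $Z^{(j)}$ covered by $\cC_J$ is at most $4^{-\lfloor j/2\rfloor}$ for $j\le2J$, and equals $\varepsilon$ for $2J\le j\le2J+m$. So $\phi_{Z^{(j)}}\ge\lambda'(1-2^{1-j})$ for $1\le j\le2J+m$. The cube $Z_{m-1}$ lies in $m-2+J$ cubes of $\cS$, whose $m$-th ancestors are distinct members of this list. By \eqref{eq:J},
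\[
\A^m_\cS\vec f\ge(\lambda')^k(m-2+J-2k)\ge\kappa(m-2)\qquad\text{on }Z_{m-1}.
\]
The largest cube of $\cS'$ containing $Z$ has average $1$, so there must be a second one. Together with the claim for $i=1$, this shows that $\cS'$ covers every entry cube twice. Therefore
\[
\sum_{G\in\cS'}|G|\ge1+\frac1{\lambda'}+\sum_{i=2}^n\frac1{\lambda_i}\ge1+\frac\varepsilon2+\sum_{i=1}^n\frac1{\lambda_i}>2,
\]
and $\cS'$ is not sparse. This proves the first assertion of Theorem \ref{A}.

\section{Applications}\label{sec:app}

\subsection{Sums of shifts}
Lerner's formula bounds a Calder\'on--Zygmund operator by series of shifts with coefficients $\omega(2^{-m})$, where $\omega$ is the modulus of continuity of the kernel. The logarithmic Dini condition of \cite{CR} is exactly what is needed to dominate such series, even if all the shifts use the same collection.

\begin{corollary}
Let $\omega_m\ge0$ and $T_\cS=\sum_{m\ge0}\omega_m\A^m_\cS$. Then $D_k(T_\cS)<\infty$ for every sparse $\cS$ if and only if $\sum_m(m+1)\omega_m<\infty$.
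\end{corollary}

\begin{proof}
By \eqref{eq:shift}, $[T_\cS]\le\sum_m(m+2)\omega_m$. For the converse, take disjoint cubes $P_1,P_2,\dots$. For each $n\ge1$ and each $Q\in\D_n(P_n)$, put in $\cS$ a chain $Q=Q_0\supset\dots\supset Q_n$ of consecutive generations. This collection is sparse. Since $Q\subseteq Q_i^{(m)}\subseteq P_n$ for $0\le i\le m\le n$, we have $\cN_{P_n}\ge\sum_{m\le n}(m+1)\omega_m$ throughout $P_n$. Both implications now follow from Theorem \ref{C}.
\end{proof}

\subsection{Norm inequalities}
Let $\|\cdot\|_X$ be a monotone and positively homogeneous functional, such as a function quasi-norm. If $[T]<\infty$, the proof of Theorem \ref{C} gives
\[
\|T\vec f\|_X\le(k+1)[T]\sup_{\|\beta\|_{\car}\le1}\|\A^0_\beta\vec f\|_X .
\]
For shifts this is a version of the norm inequality of \cite{Ler13}, with the constant of Theorem \ref{B}. The lower bound in Section \ref{sub:B} came from integration against one function $g$. It therefore persists for the spaces $X=L^1(g+\eta)$ as $\eta\downarrow0$. So the best constant valid for all Banach function spaces is also $(k+1)(1-2^{-d})m+O_k(1)$.

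\appendix

\section{The logarithmic term in high dimensions}

We prove the last assertion of Theorem \ref{A}. Put
\[
\ell=\log_2m,\qquad J=\lfloor\ell-8\log_2\ell\rfloor,\qquad N=m+J-1,\qquad\kappa=\kappa_k-A/m .
\]
It suffices to show that \eqref{eq:CR} fails with $C=\kappa N$ in some dimension, when $A$ is a large constant depending on $k$ and $m$ is large in terms of $A$ and $k$. The implicit constants do not depend on $A$.

\subsection*{The construction}
Choose powers of two $\zeta\in[1/\ell,2/\ell)$ and $q\le1/m$. Put
\[
p=(1-\zeta)/2,\qquad\varepsilon=\rho+qp^{J-1}\zeta,\qquad\lambda_r=(1-\varepsilon)^{-r},
\]
and let $n$ be the first index with $\lambda_n\ge m$. Take $d$ so large that $p,q,\zeta$ are multiples of $\rho$, $\varepsilon\le1/m$ and $n\rho\le1/m$. This is possible because $n$ stays bounded as $d\to\infty$.

Let $\cL_0=\{P_0\}$. In \emph{round} $r<n$ we do the following in each $P\in\cL_r$. Let $\cC_0=\D_m(P)$. From each cube of $\cC_0$ remove one child, and put a proportion $q$ of its children, not including that one, in $\cC_1$. For $1\le i<J$, put a proportion $p$ of the children of each cube of $\cC_i$ in $\cC_{i+1}$. Remove a proportion $\zeta$ of the children of each cube of $\cC_J$. The cubes of $\D_{m+J+1}(P)$ outside the removed cubes go to $\cL_{r+1}$.

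Let $f=\lambda_n$ on $\bigcup\cL_n$ and $f=0$ elsewhere. Each round removes a proportion $\varepsilon$. So in round $r$ we have $\phi=\lambda_r$ from $P$ down to $\cC_0$, and $\phi=\lambda_{r+1}(1-\zeta p^{J-i})$ on $\cC_i$ for $i\ge1$. If $\phi_Q>0$ and $r$ is the last index such that $Q$ lies in a cube of $\cL_r$, then
\begin{equation}\label{eq:range}
(1-\zeta)\lambda_r\le\phi_Q\le\lambda_{r+1}.
\end{equation}

Let $t_i=\frac1k\log(\kappa(1+\kappa)^i)$. Call round $r$ \emph{long} if $|\log\lambda_r-t_i|\le\ell^4/m$ for some $i\ge0$. The collection $\cS$ consists of the cubes of $\cC_1,\dots,\cC_J$ in the long rounds and, in every round, one tower below each cube of $\cC_0\cup\cC_J$. Here a tower is a chain of $m$ consecutive generations that starts at a removed child.

To see that $\cS$ is sparse, we check the Carleson condition on its own cubes. It is clear for cubes of a tower. Let $Q\in\cC_i$ with $i\ge1$. The cubes of $\cC_i,\dots,\cC_J$ of the same round contribute at most $|Q|/(1-p)\le(2-\zeta)|Q|$. The towers contribute at most $4n\rho|Q|\le4|Q|/m$. There are $O(\ell^5/(m\varepsilon))$ long rounds, and each later one contributes at most $2q|Q|$. Since $q/\varepsilon=O(2^J\ell)$, their total is $O(\ell^{-2})|Q|$. The sum is less than $2|Q|$.

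\subsection*{Consequences of domination}
Suppose that $\A^m_\cS\vec f\le\kappa N\A^0_{\cS'}\vec f$ with $\cS'$ sparse. Discard the cubes of $\cS'$ on which $f$ vanishes. For any cube $Q$ define $L_Q\ge0$ by $L_Q^k=\kappa\sum_{G\in\cS',\,G\supseteq Q}F_G$.

At the bottom of the tower below a cube of $\cC_0$, the shift is at least $m\lambda_r^k$. Below a cube of $\cC_J$ in a long round, it is at least $\lambda_r^k\sum_{j=0}^{m+J-1}(1-\zeta2^{-j})^k\ge N\lambda_r^k$. Thus in round $r$
\begin{equation}\label{eq:tests}
L_Q\ge\frac mN\lambda_r\quad(Q\in\cC_0),\qquad L_Q\ge\lambda_r\quad(Q\in\cC_J,\ r\text{ long}).
\end{equation}
In particular each maximal cube of $\cS'$ has generation at most $m$, and hence average $1$. Fix one such cube $G_*$ and work inside it. With $\delta=2\ell/m$, we have
\begin{equation}\label{eq:late}
\phi_Q\le(1+\delta)L_{Q^{(1)}}\qquad(Q\subsetneq G_*).
\end{equation}
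Indeed, let $r$ be as in \eqref{eq:range}. If $r\ge1$, then \eqref{eq:tests} for round $r-1$ bounds $\phi_Q/L_{Q^{(1)}}$ by $(1-\varepsilon)^{-2}N/m\le1+\delta$. If $r=0$, use $L_{G_*}\ge1$.

For $G\in\cS'$, let $\ch(G)$ be the maximal cubes of $\cS'$ strictly inside $G$, and let $u(G)=\gamma|G|\phi_G/L_G$. For $Q\in\ch(G)$ put $z_Q=\phi_Q/L_G$. Then $z_Q\le1+\delta$ and $L_Q=L_G(1+\kappa z_Q^k)^{1/k}$.

Call $G$ \emph{active} if $L_G\le m/2$. By \eqref{eq:late}, each cube of $\cL_n$ that meets an active $G$ lies in a member of $\ch(G)$. So there are finitely many active cubes, and each satisfies $|G|\phi_G=\sum_{Q\in\ch(G)}|Q|\phi_Q$. This gives
\[
\sum_{Q\in\ch(G)}\bigl(|Q|+u(Q)\bigr)=u(G)+\sum_{Q\in\ch(G)}|Q|\psi(z_Q).
\]
Sum over the active cubes. The terms $|Q|$ add up to at most $|G_*|$, by sparseness. The values of $u$ on the maximal inactive cubes add up to at most $2\gamma|G_*|/m$. Since $u(G_*)=h(\kappa)|G_*|$, we obtain
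\begin{equation}\label{eq:total}
h(\kappa)+\frac{\Sigma}{|G_*|}\le1+O(1/m),\qquad\Sigma:=\sum_{G\text{ active}}\ \sum_{Q\in\ch(G)}|Q|\psi(z_Q).
\end{equation}
As $h(\kappa)-1\gtrsim A/m$, it remains to show that $\Sigma\ge-O(1/m)|G_*|$.

\subsection*{The estimate of $\Sigma$}
Let $w=\ell^2/m$. Call $Q\in\cS'$, $Q\subsetneq G_*$, \emph{early} if $z_Q<1-w$. Call an active cube \emph{regular} if it lies in no early cube. By \eqref{eq:psi} we always have $\psi(z_Q)\ge-C_0\delta$ for a constant $C_0$. So the cubes strictly inside a maximal early cube $Q$ contribute at least $-C_0\delta|Q|$, and
\[
\Sigma\ge\sum_{G\text{ regular}}\ \sum_{Q\in\ch(G)}|Q|\widetilde\psi(z_Q),\qquad\widetilde\psi=\psi-C_0\delta\one_{[0,1-w)}.
\]
Because $\delta/w=2/\ell$ and $\psi'(1)\le-1$, we have $\widetilde\psi\ge0$ on $[0,1]$ and
\begin{equation}\label{eq:taylor}
\widetilde\psi(z)\ge\psi'(1)(z-1)-O(1/\ell)|z-1|\qquad(1-\zeta\le z\le1+\delta).
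\end{equation}

Fix a regular $G$. It has $i=O(\ell)$ strict ancestors in $\cS'$, because $L_G\le m/2$, and $|\log L_G-t_i|=O(iw)=O(\ell^3/m)$. Thus every round $r'$ with $L_G<\lambda_{r'}\le(1+\delta)L_G$ is long. Let $r$ be the first index with $\lambda_r>L_G$, so that $1\le r<n$ and $\lambda_r/L_G\le1+O(1/m)$. The two inequalities in \eqref{eq:tests} now give
\begin{equation}\label{eq:cover}
L_Q>L_G\quad\text{for every cube $Q\in\cC_J$ of every round }r'\ge r.
\end{equation}

If $Q\in\ch(G)$ lies in no cube of $\cL_r$, then $\phi_Q\le\lambda_r$, so $\widetilde\psi(z_Q)\ge-O(1/m)$. Group the other members of $\ch(G)$ according to the cube $P\in\cL_r$ containing them. Such a $P$ lies strictly inside $G$. Otherwise \eqref{eq:range} would give $\phi_G\ge(1-\zeta)L_G\ge(1-\zeta)\kappa^{1/k}\phi_G>\phi_G$.

The group inside $P$ covers the cubes of $\cL_n$ in $P$ and, by \eqref{eq:cover}, all the cubes of the families $\cC_J$ in $P$. It can miss only children removed from the families $\cC_0$, which have total measure at most $n\rho|P|\le|P|/m$. Summing over the group, we get
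\[
(1-1/m)|P|\le\sum|Q|\le|P|\le\sum|Q|z_Q=\frac{\lambda_r}{L_G}|P|\le(1+O(1/m))|P|.
\]
Hence $0\le\sum|Q|(z_Q-1)\le O(1/m)|P|$, and
\[
\sum|Q|\,|z_Q-1|\le2\sum|Q|(z_Q-1)_+\le2\delta|P|.
\]
By \eqref{eq:range}, $z_Q\ge1-\zeta$ throughout the group. So \eqref{eq:taylor} shows that the group contributes at least $-O(1/m+\delta/\ell)|P|=-O(1/m)|P|$.

Each regular $G$ thus contributes at least $-O(1/m)|G|$, and sparseness gives $\Sigma\ge-O(1/m)|G_*|$. For large $A$ this contradicts \eqref{eq:total}. The proof of Theorem \ref{A} is complete.

\end{document}
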